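# The modified Shephard problem: n−2 derivatives suffice, and the sharp loss with fewer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky conjectured that comparing $n-2$ derivatives of the projection functions of two symmetric convex bodies in $\mathbb R^n$ allows one to compare their volumes. Yaskin showed that this fails, and that the critical order is $n$, when projection functions are extended to $\mathbb R^n$ with degree of homogeneity $1$. We find the critical order for general degrees. For degree $-1$, the one used for section functions, it is exactly the conjectured $n-2$. No rotation-invariant differential operator of lower order works. For degree $-1$ and $0\le\alpha\le n-2$ derivatives, the best constant in the volume comparison is of order $n^{(n-\alpha)/(2n)}$. For degree $1$, we show that Yaskin's negative result holds even up to an arbitrary constant factor, and we extend it to lower orders.

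## 1. Introduction

Throughout, $n\ge3$, $S=S^{n-1}$, $B$ is the Euclidean unit ball, and $|K|$ denotes volume. Let $\mathcal K$ be the class of origin-symmetric convex bodies with $C^\infty$ boundary and positive Gauss curvature. The projection function of $K$ is $P_K(\xi)=\mathrm{vol}_{n-1}(K|\xi^\perp)$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

### Known results

Petty [P] and Schneider [S1] showed that $P_K\le P_L$ does not imply $|K|\le|L|$. Ball [B] proved that it implies $|K|\le C\sqrt n\,|L|$, and that the order $\sqrt n$ is optimal.

For sections, Koldobsky, Yaskin and Yaskina [KYY] extended the section function with degree $-1$ and applied $(-\Delta)^{\alpha/2}$. They showed that the critical order for volume comparison is $\alpha=n-4$. Koldobsky conjectured that for projections it is $n-2$.

Yaskin [Y] extended $P_K$ with degree $1$. He proved that
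$$(-\Delta)^{\alpha/2}P_K\ge(-\Delta)^{\alpha/2}P_L$$
implies $|K|\le|L|$ for $n\le\alpha<n+1$, but not for $n-2\le\alpha<n$. Koldobsky [K] later proved stability in the same positive range. I know of no later improvement of either range. The recent papers [Ho, Z] on Shephard-type problems concern hypotheses that combine sections and projections.

### The general problem

Call a pair of real numbers $(d,\alpha)$ *admissible* if
$$d,\ d-\alpha\in(-n,\infty)\setminus\{0,2,4,\dots\}.$$
Thus homogeneous functions of both degrees are locally integrable, and neither is the degree of an even polynomial.

Given an even $f\in C^\infty(S)$, extend it with degree $d$, apply $(-\Delta)^{\alpha/2}$, and restrict to $S$. Divide by the constant obtained in this way from $f=1$, and call the result $T_{d,\alpha}f$. An explicit formula is (2.3) below. Put
$$\Sigma_n(d,\alpha)=\sup\left\{\frac{|K|}{|L|}:\ K,L\in\mathcal K,\ \ T_{d,\alpha}P_K\le T_{d,\alpha}P_L\right\}\in[1,\infty].$$

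The normalization only selects the direction of the inequality that is correct for balls. The normalizing constant is negative for $d=1$, $1<\alpha<n+1$, so there the hypothesis is exactly Yaskin's. It is positive for $d=-1$, $0\le\alpha<n-1$.

### New results

**Theorem 1.** *Let $(d,\alpha)$ be admissible. Then $\Sigma_n(d,\alpha)=1$ if and only if*
$$\alpha\ge\begin{cases}n-2,&d<0,\\ n-1+d,&d>0.\end{cases}$$
*In these cases, the hypothesis together with $|K|=|L|$ forces $K=L$.*

The case $d=1$ gives Yaskin's threshold. The case $d=-1$ shows that Koldobsky's conjectured threshold is correct when projection functions are extended in the same way as section functions. For example, in $\mathbb R^4$, with $\Delta_S$ the spherical Laplacian,
$$(1-\Delta_S)P_K\le(1-\Delta_S)P_L\quad\Longrightarrow\quad|K|\le|L|.$$

The next theorem interpolates sharply between Ball's theorem ($\alpha=0$) and Theorem 1.

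**Theorem 2.** *For all $n\ge3$ and $0\le\alpha\le n-2$,*
$$c\,n^{\frac{n-\alpha}{2n}}\le\Sigma_n(-1,\alpha)\le C\,n^{\frac{n-\alpha}{2n}}.$$

In particular, a dimension-free comparison holds exactly when $n-\alpha=O(n/\log n)$. In Yaskin's setting there is no such interpolation.

**Theorem 3.** *If $(1,\alpha)$ is admissible, $\alpha<n$ and $\alpha\ne0$, then $\Sigma_n(1,\alpha)=\infty$. If $1<\alpha<n$, then for every $K\in\mathcal K$ there are ellipsoids of revolution $L$ of arbitrarily small volume with $T_{1,\alpha}P_K\le T_{1,\alpha}P_L$.*

Finally, the order $n-2$ cannot be lowered within a much larger class of operators.

**Theorem 4.** *Let $T$ multiply spherical harmonics of degree $2k$ by real numbers $t_k$, with $t_0=1$. Suppose that $t_k$ has constant sign for large $k$ and that $t_k=o(k^{n-2})$. Then there are $K,L\in\mathcal K$ with $TP_K\le TP_L$ and $|K|>|L|$.*

This covers every rotation-invariant differential operator of order less than $n-2$ with $T1=1$, since such operators are polynomials in $\Delta_S$.

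## 2. Preliminaries

### Cosine transforms

Let $\sigma$ be the uniform probability measure on $S$, and let $C_e^\infty$ be the space of even smooth functions on $S$. A *multiplier operator* multiplies harmonics of degree $2k$ by the $k$-th term of a real sequence of at most polynomial growth. Such operators act continuously on $C_e^\infty$, commute, and are symmetric with respect to $\sigma$. We call an operator *positive* if it preserves nonnegativity. The Poisson operator $\Pi_q$, $0<q<1$, has multipliers $q^{2k}$ and is positive.

Write $(x)_k=x(x+1)\cdots(x+k-1)$. For $a<n$ let $M_a$ have multipliers
$$m_k(a)=(-1)^k\frac{(a/2)_k}{((n-a)/2)_k}.$$
These are the generalized cosine transforms, normalized so that $M_a1=1$. The following facts are classical; see [R, §§2–4].

For $a<1$,
$$M_af(\xi)=\frac{\int|\langle u,\xi\rangle|^{-a}f(u)\,d\sigma(u)}{\int|u_n|^{-a}\,d\sigma(u)}.\tag{2.1}$$
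Thus $\mathcal C=M_{-1}$ is the cosine transform. The operator $\mathcal R=M_1$ is the spherical Radon transform, which averages over $S\cap\xi^\perp$. Hence $M_a$ is positive for $a\le1$. For $0<a<n$ we have $M_a^{-1}=M_{n-a}$.

For $a<n$ with $a\ne0,-2,-4,\dots$,
$$\big(|x|^{a-n}f(x/|x|)\big)^\wedge(\xi)=c_a|\xi|^{-a}M_af(\xi/|\xi|),\qquad c_a=\frac{2^a\pi^{n/2}\Gamma(a/2)}{\Gamma((n-a)/2)}.\tag{2.2}$$
Here non-integrable homogeneous functions are regularized by analytic continuation.

Apply (2.2) twice to the definition $(-\Delta)^{\alpha/2}g=(2\pi)^{-n}(|x|^\alpha\hat g)^\wedge$. The normalizing constant is seen to be $c_{\alpha-d}/c_{-d}$, and
$$T_{d,\alpha}=M_{\alpha-d}M_{-d}^{-1}.\tag{2.3}$$
The multipliers of $T_{d,\alpha}$ are nonzero, and are asymptotic to a nonzero constant times $k^\alpha$.

Put $\Box=1+\Delta_S/(n-1)$. Its multipliers are $(1-2k)(2k+n-1)/(n-1)$, which gives the identity of Goodey and Weil [GW]:
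$$\Box\,\mathcal C=\mathcal R.\tag{2.4}$$
On $S$, the trace of the Hessian of the $1$-homogeneous extension of $h$ is $(n-1)\Box h$. So $\Box h\ge0$ for every smooth support function $h$.

### Convex bodies

We refer to [S2] for the following facts. Let $h_K$ be the support function of $K$, let $S_K$ be its surface area measure, and put $f_K=dS_K/d\sigma$. Cauchy's formula reads
$$P_K=\gamma_n\mathcal Cf_K,\qquad\gamma_n=\tfrac12\int|u_n|\,d\sigma.$$
Minkowski's inequality states that
$$V_1(K,D):=\frac1n\int h_D\,dS_K\ge|K|^{\frac{n-1}n}|D|^{\frac1n},\tag{2.5}$$
with equality exactly for homothetic bodies.

Every even finite measure not supported on a great subsphere is $S_K$ for a unique origin-symmetric body $K$. This body depends continuously on the measure in the weak topology. If the measure has a positive smooth density, then $K\in\mathcal K$ [CY]. The class $\mathcal K$ is dense among origin-symmetric convex bodies.

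### A positivity lemma

Part (i) below is due to Rubin [R, §3.2], who also uses Poisson operators.

**Lemma 5.** *The following operators are positive:*

(i) *$M_bM_{b'}^{-1}$, for $0<b\le b'<n$;*

(ii) *$M_aM_b\mathcal R^{-2}$, for $a,b>0$ with $a+b\le2$.*

*Proof.* Suppose that finitely many numbers $x_i,y_i>0$ satisfy $\Phi(q):=\sum_i(q^{x_i}-q^{y_i})\ge0$ on $(0,1)$. Frullani's integral gives
$$\prod_i\frac{(x_i/2)_k}{(y_i/2)_k}=\exp\Big(-\int_0^1(1-q^{2k})\,d\lambda(q)\Big),\qquad d\lambda=\frac{\Phi(q)\,dq}{q(1-q^2)\log(1/q)}.\tag{2.6}$$
The restriction $\lambda_\eta$ of $\lambda$ to $(0,1-\eta)$ is a finite positive measure. So the operator $e^{-\|\lambda_\eta\|}\exp(\int\Pi_q\,d\lambda_\eta)$ is positive. Its multipliers lie in $[0,1]$ and tend to (2.6) as $\eta\to0$. Hence the operator with multipliers (2.6) is positive.

For (i), take $x=(b,n-b')$ and $y=(b',n-b)$.

For (ii), take $x=(a,b,n-1,n-1)$ and $y=(1,1,n-a,n-b)$. Put $U=q^{a-1}+q^{b-1}$, so that $U\ge2q^{(a+b)/2-1}\ge2$. Then
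$$\Phi(q)=q(U-2)-q^{n-1}\big(q^{2-a-b}U-2\big)\ge(q-q^{n-1})(U-2)\ge0.\qquad\blacksquare$$

## 3. The affirmative part of Theorem 1

We follow the mixed-volume scheme of Petty and Schneider. The gain of two derivatives comes from using $\Box h_L\ge0$, whereas [Y] uses only $h_L\ge0$.

Let $T=T_{d,\alpha}$, $a=-d$ and $b=n+d-\alpha$. In the stated ranges $0<b<2$, so $T^{-1}=M_aM_b$. We claim that $T^{-1}\mathcal R^{-1}$ is positive.

- If $d<0$, then $a,b>0$ and $a+b=n-\alpha\le2$. Write $T^{-1}\mathcal R^{-1}=\mathcal R\,(M_aM_b\mathcal R^{-2})$.
- If $d>0$, then $a<0$ and $0<b\le1$. Write $T^{-1}\mathcal R^{-1}=M_a\,(M_1M_b\mathcal R^{-2})$.

In both cases the claim follows from Lemma 5(ii). By (2.4),
$$g:=T^{-1}\mathcal C^{-1}h_L=T^{-1}\mathcal R^{-1}\Box h_L\ge0.$$
If $TP_K\le TP_L$, it follows that
$$n\big(|L|-V_1(K,L)\big)=\int h_L(f_L-f_K)\,d\sigma=\gamma_n^{-1}\int g\,(TP_L-TP_K)\,d\sigma\ge0.$$
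Now (2.5) gives $|K|\le|L|$. If the volumes are equal, then equality holds in (2.5). The bodies are then homothetic, origin-symmetric and of equal volume, so $K=L$. $\blacksquare$

## 4. Theorem 4 and the negative part of Theorem 1

Say that $T$ *compares volumes* if $TP_K\le TP_L$ implies $|K|\le|L|$ for all $K,L\in\mathcal K$. The next lemma is the usual perturbation argument, as in [S1, Y].

**Lemma 6.** *Let $T$ be a multiplier operator with $T1=1$ that compares volumes. Then none of its multipliers vanishes. Moreover, if $g\in C_e^\infty$ and $\mathcal CTg$ is a support function, then $g\ge0$.*

*Proof.* Let $\phi\in C_e^\infty$ satisfy $T\phi\ge0$, and let $K\in\mathcal K$. For small $\varepsilon>0$ define $L\in\mathcal K$ by $f_L=f_K+\varepsilon\mathcal C^{-1}\phi$. Then $TP_K\le TP_L$, so $|K|\le|L|$. By (2.5), $V_1(L,K)\ge|K|$. This says that
$$\int\phi\;\mathcal C^{-1}h\,d\sigma\ge0\tag{4.1}$$
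for $h=h_K$. Adding a small constant and passing to the limit gives (4.1) for every smooth even support function $h$.

If $TY=0$ for a nonzero harmonic $Y$, then $\phi=-Y$ and $h=1+\eta\,\mathcal CY$, with $\eta>0$ small, contradict (4.1).

For the second assertion take $h=\mathcal CTg$ and $\phi=T^{-1}\mu$, where $\mu$ is an even polynomial that is nonnegative on $S$. We obtain $\int\mu g\,d\sigma\ge0$ for all such $\mu$, so $g\ge0$. $\blacksquare$

Let $G_k$ be the zonal harmonic of degree $2k$ with pole $e_n$ and $G_k(e_n)=1$.

**Proof of Theorem 4.** Suppose that $T$ compares volumes. Let $\rho_N(u)=u_n^{2N}$. Then
$$\mathcal R\rho_N\le r_N:=\frac{(1/2)_N}{((n-1)/2)_N}=O(N^{-(n-2)/2}).$$
The function $\mathcal C\rho_N$ is a support function. At $u\in S$, the Hessian of its $1$-homogeneous extension is positive semidefinite and annihilates $u$. By (2.4), its trace is at most $(n-1)r_N$. The Hessian of $|x|$ at $u$ is the orthogonal projection onto $u^\perp$. Therefore $(n-1)r_N-\mathcal C\rho_N$ is also a support function. Applying Lemma 6 to both, we get
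$$0\le T^{-1}\rho_N\le(n-1)r_N.\tag{4.2}$$

Write $\rho_N=\sum_k\beta_{N,k}G_k$. The kernel $\langle u,v\rangle^{2N}$ is positive definite, so $\beta_{N,k}\ge0$. Evaluating $\rho_N$ and $-\Delta_S\rho_N$ at $e_n$ gives
$$\sum_k\beta_{N,k}=1,\qquad\sum_k2k(2k+n-2)\beta_{N,k}=2N(n-1).$$
Thus the indices $k\le\sqrt{nN}$ carry at least half of the total weight. For fixed $k$,
$$\beta_{N,k}=O\Big(\int\rho_N\,d\sigma\Big)=O(N^{-(n-1)/2}).$$
All but finitely many $t_k$ have the same sign, so
$$|T^{-1}\rho_N(e_n)|=\Big|\sum_k\frac{\beta_{N,k}}{t_k}\Big|\ge\frac{\frac12-o(1)}{\max_{k\le\sqrt{nN}}|t_k|}-O(N^{-(n-1)/2}).$$
The maximum is $o(N^{(n-2)/2})$. This contradicts (4.2) for large $N$. $\blacksquare$

**End of the proof of Theorem 1.** Theorem 4 covers all $\alpha<n-2$. It remains to treat $d>0$ and $n-2\le\alpha<n-1+d$. Suppose that $T=T_{d,\alpha}$ compares volumes.

Since $\mathcal C\rho$ is a support function whenever $\rho\ge0$, Lemma 6 shows that $T^{-1}$ is positive. Hence $T^{-1}f(e_n)=\int f\,d\nu$ for an even probability measure $\nu$.

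Put $s(u)=(1-u_n^2)^{1/2}$, and for $p>1-n$ put $w_p=s^p/\int s^p\,d\sigma$. Then
$$\int w_pG_k\,d\sigma=m_k(1)\,m_k(-p).$$
For $p>0$ this follows from (2.1), because $\mathcal R(|u_n|^p)$ is a multiple of $s^p$. It extends to $p>1-n$ by analyticity.

Since $d-\alpha>1-n$, formula (2.3) now gives $T^{-1}\Pi_qw_{d-\alpha}=\Pi_qw_d$. By Fatou's lemma,
$$\int_{S\setminus\{\pm e_n\}}w_{d-\alpha}\,d\nu\le\lim_{q\to1}\Pi_qw_d(e_n)=w_d(e_n)=0.$$
So $\nu$ is concentrated at $\pm e_n$, and all multipliers of $T$ equal $1$. This is impossible, since $\alpha\ge n-2>0$. $\blacksquare$

## 5. The upper bound in Theorem 2

In this section and the next, $d=-1$ and $b=n-1-\alpha\in[1,n-1]$. Since $T_{-1,\alpha}^{-1}=\mathcal RM_b$, the hypothesis $T_{-1,\alpha}P_K\le T_{-1,\alpha}P_L$ is equivalent to
$$f_L-f_K=\Box M_b\mu\quad\text{for some }\mu\in C_e^\infty,\ \mu\ge0.\tag{5.1}$$
By Lemma 5(i), the hypothesis for $\alpha$ implies the hypothesis for every order in $[0,\alpha]$. In particular it implies $P_K\le P_L$, and $\Sigma_n(-1,\alpha)$ is nonincreasing in $\alpha$.

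We shall test (5.1) against smoothed indicator functions of complements of very small sets.

**Lemma 7.** *For $0<\delta\le1/4$ there is an integral operator $A$ on $S$ with $A1=1$, whose kernel is nonnegative, depends only on $\langle u,v\rangle$, and vanishes for $|u-v|>2\delta$, such that*
$$\|A\Box M_b\mu\|_\infty\le C^n\delta^{-b-2}\int\mu\,d\sigma\qquad(\mu\in C_e^\infty,\ \mu\ge0).$$

*Proof.* Let $X$ be the sum of four independent random vectors uniformly distributed in $\frac14B$. Its characteristic function at radius $\omega$ is
$$\varphi(\omega)=\big[\Gamma(n/2+1)(8/\omega)^{n/2}J_{n/2}(\omega/4)\big]^4.$$
Since $|J_{n/2}|\le1$ and $\Gamma(n/2+1)\le(n/2)^{n/2}$, we have $|\varphi(\omega)|\le\min\{1,(4n/\omega)^{2n}\}$.

Define
$$Ag(u)=\kappa^{-1}\,\mathbb E\Big[|u+\delta X|^{-b}\,g\Big(\frac{u+\delta X}{|u+\delta X|}\Big)\Big],\qquad\kappa=\mathbb E|u+\delta X|^{-b}\ge2^{-n}.$$
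The number $\kappa$ does not depend on $u\in S$. The kernel of $A$ has the stated properties, so $A$ commutes with $\Box$.

By (2.2), the convolution theorem and polar coordinates,
$$AM_b\mu(u)=\int H(\langle u,\xi\rangle)\,\mu(\xi)\,d\sigma(\xi),$$
where
$$H(t)=\frac{2^{1-b}\,\Gamma((n-b)/2)}{\kappa\,\Gamma(n/2)\Gamma(b/2)}\int_0^\infty\omega^{b-1}\varphi(\delta\omega)\cos(\omega t)\,d\omega.$$
By Stirling's formula, $\Gamma(x)=n^xe^{O(n)}$ uniformly for $1/2\le x\le n/2$. So the factor in front of the integral is at most $C^nn^{-b}$. For $l=0,1,2$,
$$\int_0^\infty\omega^{b-1+l}|\varphi(\delta\omega)|\,d\omega\le\Big(\frac{4n}\delta\Big)^{b+l}\Big(\frac1{b+l}+\frac1{2n-b-l}\Big)\le2\Big(\frac{4n}\delta\Big)^{b+2}.$$
Hence $|H|,|H'|,|H''|\le C^n\delta^{-b-2}$. Finally, $\Box$ acts on the zonal function $H$ as $H-tH'+(1-t^2)H''/(n-1)$. $\blacksquare$

Assume (5.1), and put $m=\lceil b\rceil+2$. We prove that
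$$|K|^{n-1}\le C^nn^{m/2}|L|^{n-1}.\tag{5.2}$$
Since $m\le n-\alpha+2$, this gives the upper bound.

**Step 1: Ball's argument.** Let $J$ be the John ellipsoid of $L$, so that $n^{-1/2}L\subset J\subset L$. The function $h_J$ is the cosine transform of a nonnegative function, and $P_K\le P_L$. Therefore
$$V_1(K,n^{-1/2}L)\le V_1(K,J)\le V_1(L,J)\le|L|.\tag{5.3}$$
If $m\ge n$, then (5.2) follows from (5.3) and (2.5). From now on assume $m<n$.

**Step 2: small sublevel sets.** By Milman's theorem (see [AGM, Ch. 8]), there is a centered ellipsoid $\mathcal E$ with $|\mathcal E|=|L|$ such that $\mathcal E$ is covered by $C^n$ translates of $L$, and $L^\circ$ is covered by $C^n$ translates of $\mathcal E^\circ$. Let $\lambda_1\ge\dots\ge\lambda_n$ be its semiaxes. Put $\rho=\lambda_{m+1}$ and $h=h_{L\cap\rho B}$. For $0<\tau\le\rho$ put
$$E_\tau=\{u\in S:h(u)\le\tau\},\qquad\theta(\tau)=\prod_{i>m}\min\{1,\tau/\lambda_i\}.$$
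We claim that
$$\sigma(E_\tau)\le C^n(\tau/\rho)^m\,\theta(\tau).\tag{5.4}$$

The set $[0,1]E_\tau$ has volume $\sigma(E_\tau)|B|$. It lies in $B$, and also in
$$\tau(L\cap\rho B)^\circ\subset\tau L^\circ+(\tau/\rho)B.$$
The last set is covered by $C^n$ translates of $2\mathcal E'$, where $\mathcal E'$ is the ellipsoid coaxial with $\mathcal E$ with semiaxes $a_i=\tau/\min\{\lambda_i,\rho\}$. By symmetry and the Brunn–Minkowski inequality,
$$|B\cap(x+2\mathcal E')|\le|B\cap2\mathcal E'|\le2^n|B\cap\mathcal E'|.$$
The set $B\cap\mathcal E'$ lies in the ellipsoid with semiaxes $\sqrt2\min\{1,a_i\}$. Since $\prod_i\min\{1,a_i\}=(\tau/\rho)^m\theta(\tau)$, the claim follows.

**Step 3: comparison of level sets.** Let $A$ be the operator of Lemma 7 with $\delta=\tau/(4\rho)$, and put $g_\tau=1-A\mathbf 1_{E_\tau}$. By (5.1), (5.4), Lemma 7 and $m\ge b+2$,
$$\int g_\tau(f_L-f_K)\,d\sigma=\int\mu\,d\sigma-\int_{E_\tau}A\Box M_b\mu\,d\sigma\ge\big(1-C_1^n\theta(\tau)\big)\int\mu\,d\sigma,$$
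where $C_1>1$ is an absolute constant. The function $\theta$ is continuous and nondecreasing, and runs from $0$ to $1$ on $(0,\rho]$. Choose $r\le\rho$ with $\theta(r)=C_1^{-n}$. Then
$$\int g_\tau\,dS_K\le\int g_\tau\,dS_L\qquad(0<\tau\le r).$$

We have $0\le g_\tau\le1$. Since $h$ is $\rho$-Lipschitz and $2\delta\rho=\tau/2$, we also have $g_\tau=1$ where $h>3\tau/2$, and $g_\tau=0$ where $h\le\tau/2$. Hence
$$S_K\{h>3\tau/2\}\le S_L\{h>\tau/2\}\qquad(0<\tau\le r).$$
Integrating over $\tau\in(0,r)$ gives
$$\int\min\{r,2h/3\}\,dS_K\le2\int h\,dS_L\le2n|L|.$$
Since $h_{L\cap rB}\le\min\{r,h\}$, we conclude that
$$V_1(K,L\cap rB)\le3|L|.\tag{5.5}$$

**Step 4: volume.** Let $D=(L\cap rB)+n^{-1/2}L$. By (5.3) and (5.5), $V_1(K,D)\le4|L|$.

Each set $(x+L)\cap rB$ lies in a translate of $2(L\cap rB)$. It follows that $(\mathcal E\cap rB)+n^{-1/2}\mathcal E$ is covered by $C^{2n}$ translates of $2D$. This sum contains the ellipsoid with semiaxes $n^{-1/2}\lambda_i$ for $i\le m$ and $\min\{\lambda_i,r\}$ for $i>m$. Therefore
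$$|D|\ge c^nn^{-m/2}\theta(r)|L|=(c/C_1)^nn^{-m/2}|L|.$$
By (2.5), $|K|^{n-1}|D|\le4^n|L|^n$, and (5.2) follows. $\blacksquare$

## 6. The lower bound in Theorem 2

We lift counterexamples to the original Shephard problem from lower dimensions.

**Proposition 8.** *For integers $3\le j\le n-1$,*
$$\Sigma_n(-1,n-j)^{n-1}\ge\Sigma_j(-1,0)^{j-1}.$$

This implies the lower bound. Indeed, Ball's theorem and approximation by smooth bodies give $\Sigma_j(-1,0)\ge c\sqrt j$. Take $j=\lfloor n-\alpha\rfloor$. By monotonicity in $\alpha$,
$$\Sigma_n(-1,\alpha)\ge(c\sqrt j)^{(j-1)/(n-1)}.$$
Here the case $j=n$ is Ball's theorem, and the case $j=2$ is trivial. Since $(j/n)^{j/n}\ge e^{-1/e}$ and $n^{1/n}\le2$, the right side is at least $c\,n^{(n-\alpha)/(2n)}$.

**Proof of Proposition 8.** Let $\mathcal P_b(\mathbb R^n)$ be the set of even functions that are homogeneous of degree $-b$, smooth off the origin, and positive definite as distributions. This class is invariant under invertible linear changes of variable. By (2.2), it consists of the functions $|x|^{-b}M_b\mu(x/|x|)$ with $0\le\mu\in C_e^\infty$.

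Extend curvature functions with degree $-n-1$. For a function $\psi$ on $S$ we have $\Delta(|x|^{1-n}\psi)=(n-1)|x|^{-n-1}\Box\psi$. So (5.1) is equivalent to
$$f_L-f_K=\Delta(|x|^{-\alpha}\Psi)\ \text{ on }\mathbb R^n\setminus\{0\},\quad\text{for some }\Psi\in\mathcal P_b(\mathbb R^n).\tag{6.1}$$

Now let $\alpha=n-j$, so that $b=j-1$. Write $x=(y,z)\in F\oplus F^\perp=\mathbb R^j\oplus\mathbb R^\alpha$. Let $\sigma_F$ and $\sigma_{F^\perp}$ be the uniform probability measures on the unit spheres of these subspaces.

Let $K_0,L_0\subset F$ be bodies of class $\mathcal K$ in dimension $j$ with $P_{K_0}\le P_{L_0}$. By (6.1) in dimension $j$ with order $0$, we have $f_{L_0}-f_{K_0}=\Delta_y\Psi_0$ for some $\Psi_0\in\mathcal P_{j-1}(F)$.

**Step 1: extension of $\Psi_0$.** Fix an even function $0\le\chi\in C_c^\infty(\mathbb R^\alpha)$ with integral $(2\pi)^\alpha$. Define $\Psi$ by
$$\hat\Psi(\eta,\zeta)=\hat\Psi_0(\eta)\,|\eta|^{-\alpha}\chi(\zeta/|\eta|),$$
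with value $0$ when $\eta=0$. This function is nonnegative, even, smooth off the origin, and homogeneous of degree $-1-\alpha>-n$. Thus $\Psi\in\mathcal P_{j-1}(\mathbb R^n)$.

Since $(2\pi)^{-\alpha}\int\hat\Psi\,d\zeta=\hat\Psi_0$, we have $\Psi(y,0)=\Psi_0(y)$. To justify this, pair $\Psi$ with a Schwartz function of $y$ times a Gaussian approximate identity in $z$. Then use dominated convergence on both sides of Parseval's identity, noting that $|\Psi(y,z)|=O(|y|^{1-j})$.

**Step 2: concentration on $F$.** For small $\varepsilon>0$ put
$$Q=\varepsilon^2|y|^2+|z|^2,\qquad W=Q^{-\alpha/2},\qquad Z_\varepsilon=\int W\,d\sigma,\qquad\Delta_\varepsilon=\Delta_y+\varepsilon^2\Delta_z.$$
Under $\sigma$, the variable $z$ has a bounded density, proportional to $(1-|z|^2)^{(j-2)/2}$. Since $|z|^{-\alpha}$ is not integrable near $0$ in $\mathbb R^\alpha$, we have $Z_\varepsilon\to\infty$. Since $W$ stays bounded away from $F$, rotational symmetry gives $Z_\varepsilon^{-1}W\sigma\to\sigma_F$ weakly.

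Direct differentiation gives
$$\nabla_yW=-\alpha\varepsilon^2y\,\frac WQ,\qquad\varepsilon^2\nabla_zW=-\alpha\varepsilon^2z\,\frac WQ,\qquad\Delta_\varepsilon W=\alpha(\alpha+2-n)\varepsilon^2\frac WQ.$$
On $S$ we have $(\varepsilon^2+|z|^2)/2\le Q\le1$. Consequently, on $S$,
$$Z_\varepsilon^{-1}\Delta_\varepsilon(W\Psi)=Z_\varepsilon^{-1}W\Delta_y\Psi+e_\varepsilon,\qquad|e_\varepsilon|=O\big(Z_\varepsilon^{-1}\varepsilon^2(\varepsilon^2+|z|^2)^{-\alpha/2-1}\big).$$
The integral of $\varepsilon^2(\varepsilon^2+|z|^2)^{-\alpha/2-1}$ over $\mathbb R^\alpha$ is finite and independent of $\varepsilon$. Hence $\|e_\varepsilon\|_{L^1(\sigma)}\to0$.

**Step 3: the bodies.** Extend $f_{K_0}$ to a function $g\in C_e^\infty$ such that $g>0$ and $g+\Delta_y\Psi>0$ on $S$. Both inequalities hold on $S\cap F$, so it suffices to add a large multiple of $|z|^2$ to any smooth even extension. Choose positive $v_\varepsilon\in C_e^\infty$ with $v_\varepsilon\sigma\to\sigma_{F^\perp}$ weakly. Define $K_\varepsilon,L_\varepsilon\in\mathcal K$ by
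$$f_{K_\varepsilon}=Z_\varepsilon^{-1}Wg+\sqrt{e_\varepsilon^2+\varepsilon^2}+v_\varepsilon,\qquad f_{L_\varepsilon}=f_{K_\varepsilon}+Z_\varepsilon^{-1}\Delta_\varepsilon(W\Psi).$$
Both functions are smooth, even and positive on $S$.

Let $\Lambda(y,z)=(y,\varepsilon z)$. Curvature functions transform by the rule $f_{\Lambda K}(x)=(\det\Lambda)^2f_K(\Lambda^{\mathsf T}x)$. Moreover,
$$\big(\Delta_\varepsilon(W\Psi)\big)\circ\Lambda=\varepsilon^{-\alpha}\Delta\big(|x|^{-\alpha}\,\Psi\circ\Lambda\big).$$
Thus the pair $\Lambda K_\varepsilon,\Lambda L_\varepsilon$ satisfies (6.1), and so
$$\Sigma_n(-1,\alpha)\ge|K_\varepsilon|/|L_\varepsilon|.$$

**Step 4: the limit.** As $\varepsilon\to0$, we have $S_{K_\varepsilon}\to S_{K_0}+\sigma_{F^\perp}$ weakly. Let $B^\alpha$ be the unit ball of $F^\perp$ and $\kappa_\alpha$ its volume. The limit is the surface area measure of $pK_0\times qB^\alpha$, where $p,q>0$ solve
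$$p^{j-1}q^\alpha\kappa_\alpha=1,\qquad p^j|K_0|\,\alpha\kappa_\alpha q^{\alpha-1}=1.$$
The volume $V$ of this product satisfies $V=p|K_0|=q/\alpha$. Hence
$$|K_\varepsilon|^{n-1}\to V^{n-1}=\frac{|K_0|^{j-1}}{\alpha^\alpha\kappa_\alpha}.$$
In the same way $S_{L_\varepsilon}\to S_{L_0}+\sigma_{F^\perp}$. Therefore $(|K_\varepsilon|/|L_\varepsilon|)^{n-1}\to(|K_0|/|L_0|)^{j-1}$. Taking the supremum over $K_0,L_0$ proves the proposition, and with it Theorem 2. $\blacksquare$

## 7. Proof of Theorem 3

By (2.3), $T_{1,\alpha}P_K=\gamma_nM_{\alpha-1}f_K$. In this section the constants implicit in $\asymp$ may depend on $n$ and $\alpha$.

**The case $1<\alpha<n$.** Put $q=\alpha-1\in(0,n-1)$, $t=u_n$ and $s^2=1-t^2$. For $0\le\eta<1$ let $\Lambda=\mathrm{diag}(\sqrt{1-\eta},\dots,\sqrt{1-\eta},1)$. Then
$$(|\Lambda x|^{q-n})^\wedge=c_q(\det\Lambda)^{-1}|\Lambda^{-1}\xi|^{-q}.$$
By (2.2), this says that
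$$M_q\big[(1-\eta s^2)^{-(n-q)/2}\big]=(1-\eta)^{-(n-1-q)/2}(1-\eta t^2)^{-q/2}.$$
Both factors on the right have nonnegative Taylor coefficients in $\eta$. Comparing coefficients of $\eta^i$ gives the first relation below; the second is a beta integral:
$$M_q(s^{2i})\ge\frac{((n-1-q)/2)_i}{((n-q)/2)_i},\qquad\int s^{2i}\,d\sigma=\frac{((n-1)/2)_i}{(n/2)_i}.$$
Both right-hand sides are positive and $\asymp(1+i)^{-1/2}$. So there is $\beta=\beta(n,\alpha)>0$ such that $M_q(s^{2i})\ge\beta\int s^{2i}\,d\sigma$ for all $i\ge0$.

Let $L$ be an ellipsoid with semiaxes $r,\dots,r,\ell$, where $\ell\ge r$. Then $f_L$ is a positive multiple of $(1-\eta s^2)^{-(n+1)/2}$, with $\eta=1-r^2/\ell^2$. This is a series in $s^2$ with nonnegative coefficients, convergent in $C^\infty(S)$. Hence
$$M_qf_L\ge\beta\int f_L\,d\sigma\asymp\ell r^{n-2},\qquad|L|\asymp\ell r^{n-1}.$$
Given $K$, fix the value of $\ell r^{n-2}$ so large that $M_qf_L\ge\max M_qf_K$, and let $r\to0$. Then the hypothesis holds and $|L|\to0$.

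**The case $\alpha<1$, $\alpha\ne0$.** Put $p=1-\alpha$, so that $p>0$ and $p\ne1$. By (2.1), the hypothesis is $I_K\le I_L$, where
$$I_K(\xi)=\int|\langle u,\xi\rangle|^p\,dS_K(u).$$
Let $\nu_t$ be the uniform probability measure on $\{u\in S:|u_n|=t\}$. For $0<\delta\le1/2$, let $D_\delta$ be the double cone with surface area measure $\nu_\delta$. Let $Y_\delta$ be the cylinder with surface area measure $\nu_0+\delta^p\nu_1$.

Both bodies have lateral area $1$, so the volume of each is comparable to its radius. Their projections onto $e_n^\perp$ have volumes $\delta/2$ and $\delta^p/2$. Therefore
$$|D_\delta|\asymp\delta^{1/(n-1)},\qquad|Y_\delta|\asymp\delta^{p/(n-1)}.$$

The function $(x,y)\mapsto\int|xu_1+y|^p\,d\nu_0(u)$ on $\mathbb R^2$ is continuous, $p$-homogeneous, and positive off the origin. Writing $\xi=(\xi',\xi_n)$, we obtain, uniformly in $\xi$ and $\delta$,
$$I_{D_\delta}(\xi)\asymp|\xi'|^p+\delta^p|\xi_n|^p\asymp I_{Y_\delta}(\xi).$$
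Let $K$ be the one of these two bodies with the larger volume. Let $L$ be the other, dilated by a large factor independent of $\delta$. Then $I_K<I_L$ on $S$. Since $p\ne1$, we have $|K|/|L|\to\infty$ as $\delta\to0$. The strict inequality survives approximation by bodies in $\mathcal K$. $\blacksquare$

**Remark.** Yaskin's negative theorem contains one non-admissible case, $n=3$ and $\alpha=1$. With his regularization, the hypothesis compares the integrals
$$\int\big(-\gamma-\log|\langle u,\xi\rangle|\big)\,dS_K(u),$$
where $\gamma$ is Euler's constant. The same ellipsoids give an unbounded volume ratio here too. Their normalized surface area measures tend to $\nu_0$, and for every $\xi\in S$,
$$\int-\log|\langle u,\xi\rangle|\,d\nu_0(u)\ge\log2>\gamma.$$
By lower semicontinuity and compactness, the integral for $L$ is eventually at least $\frac12(\log2-\gamma)$ times the surface area of $L$, uniformly in $\xi$. The argument then ends as above.
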